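# Backflow, intervortex force and long-time dynamics of half-quantized vortices in two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive, with error bounds, the motion of two half-quantized vortices in different components of a miscible Bose-Einstein condensate from the two-dimensional Gross-Pitaevskii equations. We determine the cutoff length of the $(\ln d)/d^2$ intervortex potential, which has so far been fitted. It contains a backflow contribution that the Abrikosov ansatz misses. We then prove that massless point-vortex equations govern the long-time dynamics in a sufficiently large box. The proof covers every miscible coupling at large separation $d$, and every separation at weak coupling. A pair with opposite circulations translates over arbitrarily many separations. A pair with equal circulations completes any prescribed number of revolutions and, for symmetric data in a suitable box, rotates for all time.

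## I. Introduction

Multicomponent superfluids support vortices with fractional mass circulation. The simplest is the half-quantized vortex (HQV), in which only one of two condensates winds [1]. HQVs and their collisions have been observed in atomic Bose-Einstein condensates (BECs) [2].

Two HQVs in different components interact only through the densities. Josserand and Pomeau obtained their equations of motion by formal perturbation theory at weak coupling [3]. Eto *et al.* found the potential $\propto d^{-2}\ln(d/\xi)$ at large separation $d$, with an undetermined cutoff $\xi$ [4].

Kasamatsu, Eto and Nitta evaluated the potential with a product (Abrikosov) ansatz and compared the resulting point-vortex model with simulations [5]. The model reproduced the initial velocity but not the later trajectories, and they asked whether a vortex mass is required. Later work examined image vortices in a circular box [6] and vortices with massive cores [7]. In a recent extension to quantum liquids, the cutoff is still a fitting parameter [8].

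Two questions thus remain: what is the actual force, and for how long does the point-vortex model hold? For a scalar condensate, the motion law is known rigorously on the time scale $t\sim d^2$ [9,10]. An HQV pair needs the much longer time $d^4/\ln d$ to move by one separation, and we know of no rigorous result for it.

Here we answer both questions in two limits of the Gross-Pitaevskii (GP) equations. The flow of each vortex is deflected by the core of the other. This backflow changes the potential at order $d^{-2}$, only a logarithm below the leading term. With it included, the point-vortex velocity has relative error $1/d$, up to logarithms, over the long times stated in Sec. III B. The same proof establishes the weak-coupling law of Ref. [3], even for overlapping cores.

Section II introduces the model and the backflow. In Sec. III we calculate the potential and prove the theorem on the dynamics. Section IV discusses its consequences and limits. Two lemmas are proved in the Appendices.

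## II. Vortices in two-component Bose-Einstein condensates

### A. The Gross-Pitaevskii model

In the units of Ref. [5], the equations are

$$
i\partial_t\psi_j=-\nabla^2\psi_j+\sum_kG_{jk}(|\psi_k|^2-1)\psi_j,\qquad 
G=\frac1{1+\gamma}\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix},\tag{1}
$$

with $0<|\gamma|<1$, so that $G$ is positive definite. We work in a disk $D$ of radius $\Lambda$, centered at the origin, with the Neumann condition. Solutions are taken in $H^2(D)$, where they exist globally by the Brezis-Gallouet argument [11]. They conserve the particle numbers, the angular momentum and the energy

$$
E=\int_D\Big[\sum_j|\nabla\psi_j|^2+\frac12\sum_{j,k}G_{jk}(|\psi_j|^2-1)(|\psi_k|^2-1)\Big].\tag{2}
$$

With $\mathbf j_k={\rm Im}\,\bar\psi_k\nabla\psi_k$, the local conservation laws give

$$
\partial_t|\psi_k|^2=-2\nabla\cdot\mathbf j_k,\qquad
\frac{d}{dt}\sum_k\int\mathbf A\cdot\mathbf j_k=2\sum_{k,l,m}\int\partial_mA_l\,{\rm Re}(\partial_l\bar\psi_k\partial_m\psi_k)\tag{3}
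$$

for smooth divergence-free fields $\mathbf A$ supported inside $D$.

Let $d_0$ be the initial separation. We consider two limits:

* **(A)** $\gamma$ is fixed and $d_0\to\infty$.
* **(B)** $d_0>0$ is fixed and $\gamma\to0$.

In both, the small parameter and the box satisfy

$$
\epsilon=|\gamma|/d_0^2,\qquad d_0/\epsilon\le\Lambda\le\epsilon^{-\kappa},\tag{4}
$$

where $\kappa$ is an arbitrarily large fixed number.

Put $\ell=\ln(1/\epsilon)$. The letters $C,c$ denote positive constants depending only on the fixed parameters. We write $X\lesssim Y$ or $X=\tilde O(Y)$ when $|X|\le C\ell^CY$. We also fix a smooth radial cutoff $\chi\ge0$, equal to 1 for $r\le1/2$ and supported in $r<1$.

### B. Half-quantized vortex

A single HQV is $(\psi_1,\psi_2)=(F(r)e^{\pm i\theta},H(r))$. Write $f=F^2$, $h=H^2$, $\hat f=f-1$ and $\hat h=h-1$.

Alama and Gao proved that this solution exists, is unique and smooth, and has $F,H>0$, $F'\ge0$ and $\gamma H'\le0$ for $r>0$, with $F\sim r$ at the origin and $H(0)>0$ [12]. They also proved

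$$
\hat f=-\frac1{(1-\gamma)r^2}+O(r^{-4}),\qquad \hat h=\frac\beta{r^2}+O(r^{-4}),\qquad\beta=\frac{\gamma}{1-\gamma},\tag{5}
$$

and the once-differentiated expansions with error $O(r^{-5})$. The radial equations then give $F^{(m)},H^{(m)}=O(r^{-2-m})$ for $1\le m\le3$.

We set $(W^F,W^H)=G(\hat f,\hat h)$, and denote by $f_0$ the scalar profile at $\gamma=0$.

### C. Backflow around the core

Suppose that the nonwinding component has a small phase gradient $\mathbf k$ far from the core. A uniform gradient violates the continuity equation, because $h$ is not constant. The phase must instead be $\mathbf k\cdot(\mathbf r+\mathbf b)$, where

$$
\nabla\cdot\{h\nabla[\mathbf k\cdot(\mathbf r+\mathbf b)]\}=0.\tag{6}
$$

Backflow of this kind is familiar from the theory of vortex inertia [13].

Setting $\mathbf r+\mathbf b=Y(r)\hat{\mathbf r}$ gives $(rhY')'=hY/r$. The regular solution is positive, and $p=rhY'/Y$ obeys

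$$
rp'=h-p^2/h,\qquad p(0)=h(0).\tag{7}
$$

Hence $\inf h\le p\le\sup h$. Equation (7) can be written in the two forms

$$
r(p-1)'=-\Big(1+\frac ph\Big)(p-1-\hat h),\qquad
[r^2(p-1)]'=r\Big[2\hat h-\frac{(p-h)^2}{h}\Big].\tag{8}
$$

The first gives $p-1=O(r^{-1-c})$, and the second then gives $p-1=O(r^{-2}\ln r)$. Since $r[\ln(Y/r)]'=p/h-1$, we may normalize $Y/r\to1$. It follows that

$$
|\nabla^m\mathbf b|\le C(1+r)^{-1-m}\ln(2+r),\qquad m=0,1,2.\tag{9}
$$

Define a length $\xi_A$ and a backflow energy $E_b$ by

$$
\int_{r<R}\hat h=2\pi\beta\ln\frac R{\xi_A}+o(1),\qquad 
E_b=\int h|\nabla b_x|^2=-\int\hat h\,\partial_xb_x>0.\tag{10}
$$

The last equality is Eq. (6) tested against $b_x$. Positivity is strict because $h$ is not constant.

Testing Eq. (6) against $x$ gives $\int_{r<R}\hat h(1+\partial_xb_x)=\pi RY(R)[p(R)-1]$. Comparison with Eq. (8) yields

$$
E_b=\pi\int_0^\infty\frac{(p-h)^2}{h}\,r\,dr .\tag{11}
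$$

Both constants therefore follow from the single-vortex profile and one first-order equation.

## III. Vortex dynamics for $(1,0)$ and $(0,\pm1)$

### A. Intervortex interaction

Place a vortex of winding $q_j$ in component $j$ at $\mathbf a_j$, with $q_1=1$ and $q_2=\pm1$. Let $(r_j,\theta_j)$ be polar coordinates about $\mathbf a_j$, and write $F_j=F(r_j)$, and so on. With $\mathbf v_j=q_j\nabla\theta_j$, our ansatz is

$$
U_1=F_1H_2\,e^{i(q_1\theta_1+\varphi_1)},\qquad
\varphi_1=\mathbf k_1\cdot\mathbf b(\mathbf r-\mathbf a_2),\qquad \mathbf k_1=\mathbf v_1(\mathbf a_2),\tag{12}
$$

and $U_2$ is obtained by exchanging 1 and 2. The Abrikosov ansatz corresponds to $\varphi_j=0$. In limit (B) we simply use $f=f_0$, $h=1$ and $\varphi_j=0$.

We write $U_j=\sqrt{\rho_j}e^{i\Theta_j}$, $\mathbf J_j=\rho_j\nabla\Theta_j$ and $d=|\mathbf a_1-\mathbf a_2|$. The positions are called *admissible* if $d_0/2\le d\le2d_0$ and $|\mathbf a_j|\le\Lambda\epsilon\ell^2$.

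Let $\mathcal V(d)$ be the integral over the plane of the energy density of $U$ minus those of the two single vortices. We show that, for admissible positions,

$$
E(U)={\rm const}+\mathcal V(d)+\tilde O(\epsilon^2),\qquad \mathcal V'(d)=V'(d)+\tilde O(\epsilon^2),\tag{13}
$$

where the first remainder also has $\mathbf a$-gradient $\tilde O(\epsilon^2)$. In limit (A) the potential is

$$
\boxed{\,V(d)=\frac{4\pi\gamma}{1-\gamma}\,\frac{\ln(d/\xi_*)}{d^2},\qquad \xi_*=\xi_A\exp\frac{E_b}{2\pi\beta}\,}\tag{14}
$$

and in limit (B) it is that of Ref. [3],

$$
V(d)=\gamma\int[1-f_0(r_1)][1-f_0(r_2)].\tag{15}
$$

*The wall.* The energy in $D$ of a single vortex has gradient $O(|\mathbf a_j|\Lambda^{-2}+\Lambda^{-3})$, by the divergence theorem. The interaction energy outside $D$ and its gradient are $\tilde O(1/d\Lambda)$ in (A) and $O(\Lambda^{-2})$ in (B). With Eq. (4), this proves the first part of Eq. (13).

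In (B), the interaction density is exactly $G_{12}\hat f_1\hat f_2$, which proves the second part. It remains to treat (A).

*The Abrikosov part.* Put

$$
g^{(1)}=(\hat f_1,\hat h_1),\qquad g^{(2)}=(\hat h_2,\hat f_2),\qquad g^\times=(\hat f_1\hat h_2,\hat h_1\hat f_2),
$$

so that $\rho-1=g^{(1)}+g^{(2)}+g^\times$. The single vortex satisfies

$$
\tfrac12\nabla^2f=|\nabla(Fe^{i\theta})|^2+W^Ff,\qquad \tfrac12\nabla^2h=|\nabla H|^2+W^Hh.
$$

For $\varphi_j=0$, the interaction density is therefore

$$
\Big[\hat h_2(\tfrac12\nabla^2f_1-W_1^F)+\hat f_1(\tfrac12\nabla^2h_2-W^H_2)+\tfrac12\nabla f_1\cdot\nabla h_2+(1\leftrightarrow2)\Big]
+g^{(1)}\!\cdot Gg^{(2)}+\tfrac12g^\times\!\cdot Gg^\times .
$$

The four terms containing $W^F$ or $W^H$ add up to $-2g^{(1)}\cdot Gg^{(2)}$. Integration by parts gives

$$
\mathcal V_A=\int\Big[-g^{(1)}\cdot Gg^{(2)}+\hat h_2\nabla^2f_1+\tfrac12g^\times\cdot Gg^\times\Big].\tag{16}
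$$

Every term is a convolution of radial functions of the form $g=c_g/(1+r^2)+g_0$, with $g_0=O(r^{-4})$ and $g_0'=O(r^{-5})$. Put $I_g=\int g_0$. Then

$$
(g*\tilde g)'(d)=\partial_d\,\frac{4\pi c_gc_{\tilde g}\ln d+c_gI_{\tilde g}+c_{\tilde g}I_g}{d^2}+O(d^{-4}).\tag{17}
$$

To verify this, note first that the convolution of $(1+r^2)^{-1}$ with itself is

$$
\pi\int_0^1\frac{dt}{1+t(1-t)d^2}=\frac{4\pi\,{\rm arsinh}(d/2)}{d\sqrt{d^2+4}}.
$$

In $g_0*\nabla(1+r^2)^{-1}$, we freeze the second factor within distance $d/2$ of the center of $g_0$. The error is $O(d^{-4})$ because $\int r|g_0|<\infty$. The remaining region and the term $g_0*\nabla\tilde g_0$ also contribute $O(d^{-4})$.

By Eq. (17), only the first term of Eq. (16) matters, since $\int\nabla^2f=0$. The tail of $Gg^{(j)}$ is $-r_j^{-2}$ in component $j$ and zero in the other, and $I_{\hat h}=-2\pi\beta\ln\xi_A$. Hence

$$
\mathcal V_A'=\partial_d\big[4\pi\beta d^{-2}\ln(d/\xi_A)\big]+O(d^{-4}).\tag{18}
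$$

*The backflow part.* The phase $\varphi_1$ adds $\int f_1h_2(2\mathbf v_1\cdot\nabla\varphi_1+|\nabla\varphi_1|^2)$ to the energy. Take $\mathbf a_2=0$ and $\mathbf a_1=(-d,0)$, so that $\varphi_1=b_y/d$. Since $\nabla\cdot(f_1\mathbf v_1)=0$, the addition equals

$$
\frac2d\int f_1\mathbf v_1\cdot\hat h\nabla b_y+\frac{E_b}{d^2}+\frac1{d^2}\int\hat f_1h|\nabla b_y|^2.\tag{19}
$$

The last term and its derivative are $\tilde O(d^{-4})$.

For $r<d/2$ we have $f_1\mathbf v_1=\hat{\mathbf y}/d+O((1+r)/d^2)$, and $\partial_d$ gains a factor $1/d$ in the remainder. Moreover $\hat h\nabla b_y=O(r^{-4}\ln r)$, so the region $r>d/2$ contributes $\tilde O(d^{-3})$ to the first integral and its derivative. By Eq. (10), that integral is $-E_b/d+\tilde O(d^{-2})$, with derivative $E_b/d^2+\tilde O(d^{-3})$.

Each component thus adds $\partial_d(-E_b/d^2)+\tilde O(d^{-4})$ to Eq. (18). This proves Eqs. (13) and (14).

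### B. Point vortex approximation

We decompose a solution as

$$
\psi_j=e^{i\alpha_j}(U_j+u_j),\qquad \eta_j=|\psi_j|^2-\rho_j.\tag{20}
$$

With $\sigma=1+\min(r_1,r_2)$, its distance $N$ from the ansatz is defined by

$$
\|u\|^2=\int_D\big(|\nabla u|^2+\sigma^{-2}|u|^2\big),\qquad N=\|u\|+\|\eta\|_{L^2}.\tag{21}
$$

The speed and angular frequency predicted by $V$ are

$$
v_0=-\frac{V'(d_0)}{2\pi},\qquad\Omega=\frac{2v_0}{d_0}.\tag{22}
$$

They are nonzero also in (B). Indeed, pairing $x$ with $-x$ shows that a convolution of strictly decreasing radial functions has negative derivative.

**Theorem.** *Fix $T>0$, and let $\epsilon$ be sufficiently small in limit (A) or (B), with a box satisfying Eq. (4). Suppose that the initial state has $N\le\epsilon$ relative to $\mathbf a_1=-\mathbf a_2=(d_0/2,0)$. Then there are $C^1$ phases $\alpha_j(t)$ and positions $\mathbf a_j(t)$, starting within $\tilde O(\epsilon)$ of these points, such that*

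$$
N=\tilde O(\epsilon),\qquad d=d_0[1+\tilde O(\epsilon)],\qquad
2\pi q_j\,\dot{\mathbf a}_j\times\hat{\mathbf z}=-\nabla_{\mathbf a_j}V+\tilde O(\epsilon^2).\tag{23}
$$

*These estimates hold uniformly on the following time intervals:*

1. *For $(1,0)$-$(0,-1)$, on $0\le t\le\Lambda d_0$.*
2. *For $(1,0)$-$(0,1)$, on $0\le t\le T/|\Omega|$.*
3. *For $(1,0)$-$(0,1)$ in limit (A), for all $t\ge0$, provided that $\Lambda\le d_0^{\kappa'}$ with a fixed $\kappa'<4$ and that initially $\psi_2(\mathbf r)=-\psi_1(-\mathbf r)$.*

In case 1 the pair translates at velocity $v_0\hat{\mathbf y}$. In cases 2 and 3 it rotates at frequency $\Omega$. The relative error is $\tilde O(1/d_0)$ in (A) and $\tilde O(|\gamma|)$ in (B). In case 1 the distance traveled is at least $c\Lambda\epsilon$, which can be any power of $1/\epsilon$.

The six parameters $\mathbf a_j,\alpha_j$ are fixed by the conditions (A7) of Appendix A. The proof uses two lemmas, valid when these conditions hold, the positions are admissible and $N\le\epsilon^{1/2}$.

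**Lemma 1** (Appendix A). *The positions obey*

$$
2\pi q_j\,\dot{\mathbf a}_j\times\hat{\mathbf z}=-\nabla_{\mathbf a_j}V+\tilde O(\epsilon^2+N^2).\tag{24}
$$

**Lemma 2** (Appendix B). *One has $E(\psi)=E(U)+\mathcal Q+\tilde O(\epsilon N)$, where, with $w_j=u_j/U_j$ and a constant $C_0$,*

$$
c\,\ell^{-C_0}N^2\le\mathcal Q\le CN^2,\qquad\int_{\sigma>\epsilon^{-1/8}}|\nabla w|^2\le C\mathcal Q.\tag{25}
$$

### C. Long-time dynamics

We now prove the theorem. Conditions (A7) can be imposed at $t=0$ with $N(0)\lesssim\epsilon$ (Appendix A). We work up to the first time at which admissibility or $N\le\epsilon^{1/2}$ fails. Let $\bar N(t)$ and $\bar{\mathcal Q}(t)$ be the suprema of $N$ and $\mathcal Q$ over $[0,t]$.

Energy conservation, Eq. (13) and Lemma 2 give

$$
\mathcal Q(t)\le\tilde O(\epsilon^2+\epsilon\bar N)+C|\Omega|\,|d(t)^2-d(0)^2|,\qquad 
\frac{c\,\epsilon}{d_0^2}\le|\Omega|\le\frac{C\ell\epsilon}{d_0^2}.\tag{26}
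$$

Fluctuations can therefore grow only if the separation changes. We control the separation through the linear and angular momenta.

We first compare the currents of $\psi$ and $U$. Choose a smooth compactly supported real function $\Gamma(z)$ equal to $\arg z$ for $|z-1|\le1/2$. Put $z_j=1+w_j$. Let $\Gamma_j$ be $\Gamma(z_j)$ multiplied by a cutoff that is 0 for $\sigma<2$ and 1 for $\sigma>3$. For $\sigma>3$,

$$
\mathbf j_j-\mathbf J_j-\nabla\Gamma_j=\eta_j\nabla\Theta_j+(\rho_j-1)\,{\rm Im}(\bar z_j\nabla z_j)+\boldsymbol\Delta_j,\tag{27}
$$

where $\boldsymbol\Delta_j={\rm Im}(\bar z_j\nabla z_j)-\nabla\Gamma(z_j)$.

Treating $|w_j|\le1/2$ and $|w_j|>1/2$ separately gives $|\boldsymbol\Delta_j|\le C_m(|\eta_j|+|w_j|^m)|\nabla w_j|$ for any $m\ge1$. By Eq. (A1), $\||w|^m\|_{L^2(\sigma>3)}\le C\Lambda N^m$. This is at most $CN$ if $m\ge2\kappa+1$, so

$$
\|\boldsymbol\Delta_j\|_{L^1}\le CN^2.\tag{28}
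$$

For $\sigma<3$, the left side of Eq. (27) has $L^1$ norm at most $CN$. The gradient $\nabla\Gamma_j$ drops out against any divergence-free field tangent to the wall.

For a unit vector $\mathbf e$, let

$$
P=\sum_j\int\mathbf A\cdot\mathbf j_j,\qquad \mathbf A=\hat{\mathbf z}\times\nabla[(\mathbf e\cdot\mathbf r)\chi(\mathbf r/\Lambda)].
$$

Equations (27) and (28) give $P(\psi)-P(U)=\tilde O(N)$. In $P(U)$, replacing $\rho_j$ by 1 gives exactly $-2\pi\mathbf e\cdot\sum_jq_j\mathbf a_j$. The correction comes from

$$
(\rho_1-1)\nabla\Theta_1=\hat f_1\mathbf v_1+f_1\hat h_2\mathbf v_1+(\rho_1-1)\nabla\varphi_1\tag{29}
$$

and its counterpart in component 2. The first term is odd about $\mathbf a_1$ and contributes $O(1/\Lambda)$. The others have $L^1$ norm $\tilde O(1/d)$ in (A) and vanish in (B). The correction is thus $\tilde O(\epsilon d_0)$.

The matrix $\nabla\mathbf A=O(1/\Lambda)$ is supported in $\Lambda/2\le r\le\Lambda$. There the gradients of $U_j+u_j$ and $e^{iq_j\theta}$ differ by $\tilde O(\epsilon+N)$ in $L^2$. The field $e^{iq_j\theta}$ contributes nothing to Eq. (3), because $\nabla\mathbf A$ is odd. Thus $\dot P=\tilde O((\epsilon+N)/\Lambda)$, and

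$$
\Big|\sum_jq_j[\mathbf a_j(t)-\mathbf a_j(0)]\Big|\lesssim d_0(\epsilon+\bar N)\qquad\text{for }t\le C\Lambda d_0.\tag{30}
$$

#### 1. Opposite circulations: $(1,0)$-$(0,-1)$

Here Eq. (30) bounds the change of $\mathbf a_1-\mathbf a_2$. Equations (25) and (26) then give $\bar N^2\lesssim\epsilon^2+\epsilon\bar N$, so $\bar N\lesssim\epsilon$. Equation (23) follows from Eqs. (24) and (30).

The speed is at most $C\ell\epsilon/d_0$, so $|\mathbf a_j|\le C\Lambda\epsilon\ell$ for $t\le\Lambda d_0$. All working assumptions are strictly improved, and they therefore persist on the whole interval. This proves case 1.

#### 2. Equal circulations: $(1,0)$-$(0,1)$

In case 2 we have $T/|\Omega|\le C\Lambda d_0$, so Eq. (30) gives $|\mathbf a_1+\mathbf a_2|\lesssim d_0(\epsilon+\bar N)$. In case 3 the symmetry is preserved by Eq. (1) and respected by Eqs. (12) and (A7). Local uniqueness of the parameters then gives $\mathbf a_1+\mathbf a_2=0$ at all times. In both cases $|\mathbf a_j|\le2d_0$.

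With $\mathbf r^\perp=\hat{\mathbf z}\times\mathbf r$, define

$$
L=\sum_j\int\chi_*\,(\mathbf r^\perp\cdot\mathbf j_j-|\psi_j|^2).\tag{31}
$$

In case 3 take $\chi_*=1$ and $\Lambda_*=\Lambda$. In case 2 take $\chi_*=\chi(\mathbf r/\Lambda_*)$ and $\Lambda_*=d_0\epsilon^{-1}\ell^{-C_0-2}$.

The particle number is subtracted because

$$
\mathbf r^\perp\cdot\nabla\Theta_j-1=\mathbf a_j^\perp\cdot\mathbf v_j+\mathbf r^\perp\cdot\nabla\varphi_j=\tilde O(d_0/\sigma)\qquad(\sigma>2).
$$

Equations (27) and (28), with $r\le Cd_0\sigma$, therefore give

$$
|L(\psi)-L(U)|\le\tilde O(d_0N)+C\Lambda_*N^2.\tag{32}
$$

The angular average of $\mathbf r^\perp\cdot\nabla\Theta_j-1$ is $-1$ for $r<|\mathbf a_j|$ and 0 outside. Estimating the terms with $\rho_j-1$ as in Eq. (29), we obtain

$$
L(U)=-\frac\pi2\big(d^2+|\mathbf a_1+\mathbf a_2|^2\big)+\tilde O(\epsilon d_0^2).\tag{33}
$$

Insert Eqs. (32) and (33) into Eq. (26). In both cases $|\Omega|\Lambda_*\ell^{C_0}\to0$, so the term $|\Omega|\Lambda_*\bar N^2$ is absorbed by Eq. (25). Young's inequality absorbs $\epsilon\bar N$, leaving

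$$
\bar{\mathcal Q}(t)\le\tilde O(\epsilon^2)+C|\Omega|\int_0^t|\dot L|\,dt'.\tag{34}
$$

In case 3, $L$ is exactly conserved, and hence $\bar N\lesssim\epsilon$.

In case 2, Eq. (3) gives

$$
\dot L=2\sum_j\int\partial_r\chi_*\,{\rm Re}\big[\partial_r\bar\psi_j(\partial_\theta-i)\psi_j\big].
$$

This is bounded by $C\int|\nabla(e^{-i\theta}\psi)|^2$ over $\Lambda_*/2<r<\Lambda_*$. On that annulus $|\nabla(e^{-i\theta}U)|\lesssim d_0/r^2$. The second estimate in Eq. (25) therefore yields $|\dot L|\le C\mathcal Q+\tilde O(\epsilon^2)$, with no logarithm multiplying $\mathcal Q$. Gronwall's inequality gives $\bar{\mathcal Q}\lesssim\epsilon^2e^{CT}$, and again $\bar N\lesssim\epsilon$.

In both cases, Eqs. (32) and (33) now give $|d-d_0|\lesssim\epsilon d_0$. The working assumptions persist, and Lemma 1 completes the proof. ∎

## IV. Summary and discussion

We have derived the long-time motion of an HQV pair from the GP equations. At large separation the speed contains no adjustable parameter:

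$$
v=\frac{2\gamma}{1-\gamma}\,\frac{2\ln(d/\xi_*)-1}{d^3}+\tilde O(d^{-4}).\tag{35}
$$

The Abrikosov potential gives $\xi_A$ in place of $\xi_*$, even with exact core profiles. Its prediction for $v$ is too large by $2E_b/\pi d^3$, which exceeds the error in Eq. (35).

The theorem also answers, in its range of validity, the question about a vortex mass raised in Ref. [5]. The $\mathbf a_j$ are guiding centers, and no inertial term is needed in their equations of motion. All departures from the ansatz, including sound and core oscillations, remain of size $\tilde O(\epsilon)$.

The result is asymptotic, and we have not made the threshold for $\epsilon$ explicit. It does not cover the simulations of Ref. [5], where $d=4$ to $8$, $|\gamma|=0.5$, and the box of half-width 40 is smaller than Eq. (4) requires. As a rough estimate, the image drift $2|\mathbf a_j|/\Lambda^2$ at $d=8$ is $0.005$, while their fitted potential gives $|v|\approx0.007$ for $\gamma=-0.5$. Walls can thus matter there, as they do in Ref. [6], but we do not claim to explain those trajectories.

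The restriction $\kappa'<4$ keeps the box smaller than the sound wavelength $\sim1/|\Omega|$. In larger systems, radiation should eventually produce the slow spiral discussed in Ref. [3]. A proof of that behavior, and the corresponding theory for two vortices in the same component, remain open.

## Appendix A: Derivation of the equations of motion

We use the modulation method [14]. As in Ref. [15], the density variation $\eta$ is kept as a nonlinear variable. Below, $\partial_\mu$ denotes the derivative with respect to one of the four coordinates $a^\mu$, and sums over components are implicit.

### 1. Error of the ansatz

Cover $D$, with bounded overlap, by $O(\ell)$ patches of diameter comparable to $\sigma$. The rescaled Sobolev and trace inequalities give

$$
\int\sigma^{-2}\le C\ell,\qquad\int\sigma^{-2}|u|^m\le C_m\|u\|^m\ \ (m\ge2),\qquad\frac1\Lambda\oint_{\partial D}|u|^2\le C\|u\|^2.\tag{A1}
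$$

Let $W=G(\rho-1)=O(\sigma^{-2})$ and $S_j=-\nabla^2U_j+W_jU_j$. Put $\Phi=F_1e^{iq_1\theta_1}$. In (A), the single-vortex equations and Eq. (6) give

$$
\begin{aligned}
e^{-i\varphi_1}S_1={}&\Phi H_2\big[G_{11}\hat f_1\hat h_2+G_{12}\hat h_1\hat f_2+|\nabla\varphi_1|^2\big]\\
&-2(\nabla\Phi-i\mathbf k_1\Phi)\cdot\nabla H_2-2iH_2\nabla\Phi\cdot\nabla\varphi_1 .
\end{aligned}\tag{A2}
$$

Since $\max(r_1,r_2)\ge d/2$, Eqs. (5) and (9) bound the first and last terms by $\tilde O(d^{-2}\sigma^{-2})$. They bound the middle term in the same way for $r_2>d/2$. For $r_2<d/2$ we use

$$
|\nabla\Phi-i\mathbf k_1\Phi|\le C(1+r_2)/d^2 .
$$

This cancellation is due to the backflow; without it the error would be of order $1/d$.

In (B), $S_1=[(G_{11}-1)\hat f_1+G_{12}\hat f_2]\Phi$. Applying $\partial_\mu$ worsens none of these bounds. In both limits, using admissibility at the wall,

$$
|S|+|\partial_\mu S|\lesssim\epsilon\sigma^{-2}\ \text{ in }D,\qquad|\partial_rU|+|\partial_\mu\partial_rU|\lesssim\epsilon/\Lambda\ \text{ on }\partial D.\tag{A3}
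$$

The first variation $\mathcal R(u)=dE(U)[u]=2{\rm Re}\big(\int\bar Su+\oint\partial_r\bar U\,u\big)$ thus satisfies

$$
|\mathcal R(u)|+|(\partial_\mu\mathcal R)(u)|\lesssim\epsilon\|u\|.\tag{A4}
$$

Expanding Eq. (2) gives the exact identity

$$
E(U+u)=E(U)+\mathcal R(u)+\mathcal Q,\qquad\mathcal Q=\int\Big(|\nabla u|^2+W|u|^2+\tfrac12\eta\cdot G\eta\Big).\tag{A5}
$$

### 2. Vortex coordinates

Split the tangent vectors as

$$
\partial_\mu U_j=i\zeta_{\mu j}U_j+Z_{\mu j},\qquad\zeta_{\mu j}={\rm Im}(\bar U_j\partial_\mu U_j).\tag{A6}
$$

Both parts are smooth, and $Z_\mu=e^{i\Theta}[\partial_\mu\sqrt\rho+i\sqrt\rho(1-\rho)\partial_\mu\Theta]$. Hence $\zeta=\tilde O(\sigma^{-1})$ and $Z=\tilde O(\sigma^{-3})$. The same bounds hold for their first derivatives in $\mathbf r$ and $\mathbf a$.

With $\omega(u,v)=2{\rm Im}\int\bar uv$ and $\chi_j=\chi(\mathbf r-\mathbf a_j)$, we impose

$$
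\int\zeta_\mu\eta+\omega(u,Z_\mu)=0\quad(\mu=1,\dots,4),\qquad\int\chi_j\,{\rm Im}(\bar U_ju_j)=0\quad(j=1,2).\tag{A7}
$$

To linear order, the first condition is $\omega(u,\partial_\mu U)=0$.

We need the matrix

$$
\omega_{\nu\mu}=\omega(\partial_\nu U,\partial_\mu U)=\int(\partial_\nu\rho\,\partial_\mu\Theta-\partial_\mu\rho\,\partial_\nu\Theta).
$$

Dropping $\varphi$ and $\hat h$ changes it by $\tilde O(1/d)$ in (A). What remains is given by $\int f'/r=2\pi+O(\Lambda^{-2})$. Thus, up to $\tilde O(\epsilon d_0)$, the only nonzero entries are

$$
\omega_{x_jy_j}=-\omega_{y_jx_j}=2\pi q_j,\qquad \mathbf a_j=(x_j,y_j).\tag{A8}
$$

Also $\int\partial_\mu\rho_j=\tilde O(\epsilon)$. Indeed, in $\rho_1-1=\hat f_1+\hat h_2+\hat f_1\hat h_2$, the first two terms give boundary integrals $O(1/\Lambda)$ and the last gives $\tilde O(\epsilon)$. Finally, $\int\chi_j\zeta_{\mu j}=o(1)$ by parity.

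For $N\le\epsilon^{1/2}$, the Jacobian of Eq. (A7) with respect to $(\mathbf a,\alpha)$ is therefore within $o(1)$ of a fixed invertible matrix, with blocks $-\omega_{\nu\mu}$ and $-\int\chi_j\rho_j$. The left sides of Eq. (A7) are $\tilde O(N)$, and $N$ has Lipschitz constant $\tilde O(1)$ in the parameters.

The inverse function theorem now gives a locally unique solution at $t=0$, after a shift of size $\tilde O(\epsilon)$. It continues as a $C^1$ function of $t$ while the working assumptions hold.

### 3. Proof of Lemma 1

Let $\tilde\psi=U+u$. Differentiating the first condition in Eq. (A7) gives

$$
\omega_{\nu\mu}\dot a^\nu=\omega(\partial_t\tilde\psi,\,i\zeta_\mu\tilde\psi+Z_\mu)+\tilde O(N|\dot{\mathbf a}|).
$$

By Eq. (1), the first term on the right equals

$$
dE(\tilde\psi)[\partial_\mu U+i\zeta_\mu u]+\sum_j\dot\alpha_j\int\big(\partial_\mu\rho_j+2{\rm Re}\,\bar u_jZ_{\mu j}\big).\tag{A9}
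$$

The coefficient of $\dot\alpha_j$ is $\tilde O(\epsilon+N)$.

Differentiate Eq. (A5), first in $a^\mu$ at fixed $u$ and then in $u$:

$$
\begin{aligned}
dE(\tilde\psi)[\partial_\mu U]&=\partial_\mu E(U)+(\partial_\mu\mathcal R)(u)+\int\big[\partial_\mu W|u|^2+2(G\eta)\,{\rm Re}(\bar u\,\partial_\mu U)\big],\\
dE(\tilde\psi)[i\zeta_\mu u]&=\mathcal R(i\zeta_\mu u)+2{\rm Re}\int\big[iu\nabla\bar u\cdot\nabla\zeta_\mu+i(G\eta)\zeta_\mu\bar Uu\big].
\end{aligned}
$$

By Eq. (A4) and the Cauchy-Schwarz inequality, every term except $\partial_\mu E(U)$ is $\tilde O(\epsilon N+N^2)$.

Differentiating the second condition in Eq. (A7) gives

$$
\dot\alpha_j\int\chi_j\,{\rm Re}(\bar U_j\tilde\psi_j)=-\tfrac12dE(\tilde\psi)[\chi_jU_j]+O(|\dot{\mathbf a}|),
$$

so $|\dot\alpha|\lesssim\epsilon+N+|\dot{\mathbf a}|$. Combining these estimates with Eq. (13),

$$
\omega_{\nu\mu}\dot a^\nu=\partial_\mu V+\tilde O\big((\epsilon+N)^2+(\epsilon+N)|\dot{\mathbf a}|\big).
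$$

Equation (A8) first gives $|\dot{\mathbf a}|\lesssim\epsilon/d_0+N^2$. Substituting this bound back gives Eq. (24). ∎

## Appendix B: Energy of the fluctuations

The expansion of $E$ and the upper bound in Lemma 2 follow from Eqs. (A4) and (A5). It remains to prove the lower bounds on $\mathcal Q$.

Write $w_j=s_j+i\phi_j$ and $n_j(u)={\rm Re}(\bar U_ju_j)=\rho_js_j$. We use the quotient substitution of Ref. [16]. The relations

$$
\tfrac12\nabla^2\rho=|\nabla U|^2+W\rho-{\rm Re}\,\bar US,\qquad \nabla\cdot\mathbf J=-{\rm Im}\,\bar US
$$

give, for each component and $\sigma>2$,

$$
|\nabla u|^2+W|u|^2=\rho|\nabla w|^2+4s\,\mathbf J\cdot\nabla\phi+\nabla\cdot\mathbf K+O(|S||u|^2),\tag{B1}
$$

where $\mathbf K=\tfrac12|w|^2\nabla\rho-2s\phi\,\mathbf J$. On a disk of radius $R$ about a vortex we define

$$
Q^R(u)=\int_{r<R}\big(|\nabla u|^2+W|u|^2+2n\cdot Gn\big)-\oint_{r=R}\mathbf K\cdot\hat{\mathbf r}.\tag{B2}
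$$

### 1. A single vortex

Let $U=(Fe^{i\theta},H)$, and let $u\in H^1_{\rm loc}$ satisfy $\int_{r>1}(|\nabla w|^2+|s|^2)<\infty$. We claim that

$$
\lim_{R\to\infty}Q^R(u)\ge0,\tag{B3}
$$

with equality only for combinations of the two translations and the two phase rotations. The argument adapts the scalar analysis of Ref. [17], which was applied to the $(1,1)$ vortex in Ref. [18].

The form separates into angular Fourier modes, and $\phi_2$ decouples. For $\phi_2$ and the radial part of $w$, the term $\mathbf J\cdot\nabla\phi$ vanishes. Equation (B1), now exact for $r>0$, gives $\int(\rho|\nabla w|^2+2n\cdot Gn)$. The boundary term at the origin vanishes along a sequence of radii, because $\int_{r<1}|u_1|^2/r^2<\infty$ in this sector. This part is zero only for constant phases.

The remaining part of $w$ has zero mean on circles. It therefore has finite norm $\|u\|+\|n\|_{L^2}$, and the boundary term in Eq. (B2) tends to zero. Its modes are

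$$
u_1=e^{i\theta}(X_1\cos m\theta-iX_2\sin m\theta),\qquad u_2=X_3\cos m\theta,\qquad m\ge1,
$$

and their rotated copies. Each contributes $Q_m=\pi\int(|X'|^2+X\cdot\mathsf M_mX)\,r\,dr$, where

$$
\mathsf M_m=\begin{pmatrix}\frac{m^2+1}{r^2}+W^F+2G_{11}f&-\frac{2m}{r^2}&2G_{12}FH\\[2pt]-\frac{2m}{r^2}&\frac{m^2+1}{r^2}+W^F&0\\[2pt]2G_{12}FH&0&\frac{m^2}{r^2}+W^H+2G_{11}h\end{pmatrix}.
$$

The translation $X^0=(F',F/r,H')$ solves $-X''-X'/r+\mathsf M_1X=0$. Since $\gamma H'\le0$, the first row excludes a zero minimum of $F'$ at $r>0$. The third row then does the same for $-\gamma H'$. Thus $F'>0$ and $\gamma H'<0$.

For $X_i=X_i^0\hat X_i$ with compact support in $(0,\infty)$, integration by parts gives

$$
Q_1=\pi\int\Big[\sum_i(X_i^0\hat X_i')^2+\frac{2FF'}{r^3}(\hat X_1-\hat X_2)^2-2G_{12}FHF'H'(\hat X_1-\hat X_3)^2\Big]r\,dr.\tag{B4}
$$

All coefficients are positive for either sign of $\gamma$. Moreover, $\mathsf M_m-\mathsf M_1\ge(m-1)^2/r^2$.

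Such functions are dense, by a cutoff at infinity and because a point has zero capacity. Fatou's lemma extends these lower bounds to all $X$. Equality forces $X=0$ for $m\ge2$ and $X\propto X^0$ for $m=1$, which proves the claim. The scalar case follows by deleting the second component.

### 2. Two vortices

Put $\delta=\epsilon^{1/8}$ and $\lambda=\min\{1,(\delta\sigma)^{-2}\}$, and define

$$
Q_\lambda(u)=\int_D\big(|\nabla u|^2+W|u|^2+2\lambda\,n\cdot Gn\big).
$$

Let $\mathcal T$ be the six-dimensional space spanned by the $\partial_\mu U$ and the phase modes $i\vartheta U=(i\vartheta_1U_1,i\vartheta_2U_2)$.

Consider limit (A), and let $B_j=\{r_j<2\}$. Write $u=i\vartheta^{(j)}U+u^{(j)}$, where $u^{(j)}$ is orthogonal to the phase modes in real $L^2(B_j)$. Call $u$ *reduced* if $\vartheta^{(1)}=0$ and each $u^{(j)}$ is also orthogonal on $B_j$ to $\partial U/\partial\mathbf a_j$.

Near $\mathbf a_j$, the ansatz approaches a single HQV up to constant phases. Hence every $u$ splits as $u=\tau+u'$, with $u'$ reduced and $\tau\in\mathcal T$ having coefficients of size $|\tau|\le C\|u\|$.

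For reduced $u$, set

$$
M(u)^2=\int_{\sigma>2}\big(|\nabla w|^2+\lambda|s|^2\big)+\sum_j\|u^{(j)}\|_{H^1(B_j)}^2.
$$

Poincaré's inequality along a chain of $O(\ell)$ patches starting at $B_1$ gives $\|u\|+|\vartheta^{(2)}|\lesssim M(u)$. We claim that

$$
Q_\lambda(u)\ge cM(u)^2.\tag{B5}
$$

We have $|\mathbf J|^2\le C\sigma^{-2}=C\lambda\max(\sigma^{-2},\delta^2)$. For $R$ at least a fixed $R_0$, the term $4s\mathbf J\cdot\nabla\phi$ in Eq. (B1) is therefore absorbed outside the disks $r_j<R$. With Eq. (A3), for each fixed $R\ge R_0$,

$$
Q_\lambda(u)\ge\sum_jQ^R_j(u^{(j)})+c\int_{r_1,r_2>R}\big(|\nabla w|^2+\lambda|s|^2\big)-\tilde O(\epsilon)M^2.\tag{B6}
$$

Here $Q_j^R$ is Eq. (B2) about $\mathbf a_j$. We could replace $u$ by $u^{(j)}$ because, when a phase mode is added, the boundary term from integration by parts cancels the change of $\oint\mathbf K\cdot\hat{\mathbf r}$. Only terms containing $S$ remain.

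If Eq. (B5) failed, there would be a sequence with $\epsilon\to0$, $M=1$ and $\limsup Q_\lambda\le0$. Along a subsequence, the recentered $u^{(j)}$ converge weakly in $H^1_{\rm loc}$ to functions satisfying the hypotheses of Eq. (B3).

By Eq. (B6) and lower semicontinuity, the forms $Q^R$ of the two limits have a nonpositive sum for every $R\ge R_0$. By Eq. (B3), both limits are symmetry modes, and the orthogonality conditions force them to vanish.

The $u^{(j)}$ then tend to zero in $L^2$ on bounded disks and on circles. Equation (B6) with $R=R_0$ gives $Q_\lambda\ge cM^2-o(1)$, a contradiction.

In limit (B), $Q_\lambda$ is the sum of two scalar forms, up to $O(\epsilon)(\|u\|^2+\int\lambda|n|^2)$. We apply the same argument to each form, with one component and one center. Now $u$ is called reduced if $u_j$ is orthogonal to $iU_j$ and $\nabla U_j$ on $B_j$, and $M^2$ is the sum of the two one-center expressions. This gives Eq. (B5) and $\|u\|\lesssim M$ again.

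### 3. Proof of Lemma 2

Let $u=\tau+u'$ satisfy Eq. (A7), with $N\le\epsilon^{1/2}=\delta^4$. Split the last term of $\mathcal Q$ with weights $\lambda$ and $1-\lambda$, and substitute $\eta=2n+|u|^2$ in the first part. By Eq. (A1), the cubic and quartic terms are $O(\delta^{-2}N^3)=O(\delta^2N^2)$.

With $\lambda$ replaced by 1, the bilinear form of $Q_\lambda$ pairs $\partial_\mu U$ and $i\vartheta U$ with any $v$ to give $\frac12(\partial_\mu\mathcal R)(v)$ and $\frac12\mathcal R(-i\vartheta v)$, respectively. Both are controlled by Eq. (A4). Restoring $\lambda$ costs $\tilde O(\delta|\tau|\|v\|)$, because $n(\tau)=O(|\tau|\sigma^{-3})$. Hence

$$
\mathcal Q=Q_\lambda(u')+\frac12\int(1-\lambda)\,\eta\cdot G\eta+\tilde O(\delta N^2).\tag{B7}
$$

Define

$$
\eta'=\eta-2n(\tau)=2n(u')+|u|^2 .
$$

We estimate $\eta'$ by the first expression under the weight $1-\lambda$, and by the second under the weight $\lambda$. Equations (B5) and (B7) then give

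$$
M(u')^2+\|\eta'\|_{L^2}^2\le C\mathcal Q+\tilde O(\delta N^2).\tag{B8}
$$

The conditions (A7) read

$$
\omega(\tau,\partial_\mu U)=-\int\zeta_\mu\eta'-\omega(u',Z_\mu),\qquad\int\chi_j{\rm Im}(\bar U_j\tau_j)=-\int\chi_j{\rm Im}(\bar U_ju'_j).
$$

The matrix acting on $\tau$ was shown to be uniformly invertible in Appendix A. Therefore $|\tau|$, and with it $N$, is $\tilde O(M(u')+\|\eta'\|_{L^2})$.

Since $\delta\ell^C\to0$, the remainder in Eq. (B8) can be absorbed. This gives $N^2\le C\ell^{C_0}\mathcal Q$ and $M(u')^2\le C\mathcal Q$.

Finally, $|\nabla(\tau_j/U_j)|\lesssim|\tau|\sigma^{-2}$ outside the cores, so

$$
\int_{\sigma>1/\delta}|\nabla w|^2\le2M(u')^2+\tilde O(\delta^2N^2)\le C\mathcal Q.
$$

This proves Eq. (25). ∎
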